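# Independence ratio below 1/4 without a search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dúcz and Varga proved that some finite unit-distance graph in the plane has independence ratio below 1/4. They used a computer search to enlarge a known configuration that gives exactly the bound 1/4. We show that no search is needed, because the bound given by a finite configuration is never sharp. The proof uses an invariant mean and the Cauchy–Schwarz inequality. It needs no Fourier analysis and no new computation.

## 1. Introduction

Identify the plane with $\mathbb C$. A set is *independent* if no two of its points are at distance 1. For finite $P\subset\mathbb C$, let $\alpha(P)$ be the largest size of an independent subset. Erdős [4] asked whether $\alpha(P)\ge |P|/4$ always holds.

**Theorem 1** (Dúcz–Varga [3]). *There is a finite set $P\subset\mathbb C$ with $\alpha(P)<|P|/4$.*

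### Previous results

A *geometric fractional colouring* [1] of a finite nonempty set $V\subset\mathbb C$ assigns weights $\gamma(I)\ge0$ to the independent sets $I\subseteq V$. Writing $\bar\gamma(S)=\sum_{I\supseteq S}\gamma(I)$, we require that

- $\bar\gamma(\{x\})=1$ for every $x\in V$;
- $\bar\gamma(S)=\bar\gamma(S')$ whenever $S,S'\subseteq V$ are congruent.

The least possible total weight is denoted by $\chi_{gf}(V)$.

Matolcsi, Ruzsa, Varga and Zsámboki [6] used two blow-up constructions to obtain, for each $\varepsilon>0$, a finite set with independence ratio at most $1/\chi_{gf}(V)+\varepsilon$. They also proved the following.

**Theorem A** ([6]). *There is a set $G_{27}$ of 27 points with $\chi_{gf}(G_{27})=4$.*

This gives ratios at most $1/4+\varepsilon$, and they conjectured that $1/4$ cannot be beaten. Indeed, no subset of the Moser lattice, which contains $G_{27}$, has $\chi_{gf}>4$ [2]. I know of two proofs that cross the threshold.

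1. Dúcz and Varga [3] determined all optimal colourings of $G_{27}$ and used them in a two-day search for two extra points. They certified $\chi_{gf}>4.0007$ for the enlarged set, by a linear program with 16860 variables and 498168 constraints. They then applied the two blow-ups.
2. Li and Su [5] proved that the infimum of the independence ratios equals $m_1$, the supremum of the upper densities of measurable independent sets. They use OpenAI's Haar rigidity theorem [7, Theorem 2.3], a spectral projection, and the extraction of a measurable set. Theorem 1 then follows from the computer-assisted Fourier bound $m_1\le0.247$ of [1].

In both proofs, the strict inequality comes from a computation.

### What is new

We prove by hand that strict inequality is automatic.

**Theorem 2.** *For every finite nonempty $V\subset\mathbb C$ there is a finite nonempty $P\subset\mathbb C$ with*
$$\frac{\alpha(P)}{|P|}<\frac1{\chi_{gf}(V)}.$$

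Theorem 1 is the case $V=G_{27}$.

The idea is as follows. If Theorem 2 fails, there is an invariant random independent set $A$ of density at least $1/\chi_{gf}(V)$. A bound coming from a finite linear program is stable, so adding density $d$ to $A$ must create a density of unit distances at least proportional to $d$. But adding a slightly shifted copy of $A$ creates only $o(d)$.

**Scope.** Theorem 2 is proved below from textbook facts. The only other input to Theorem 1 is the statement of Theorem A. That earlier result was verified by computer, so this is not a computer-free proof from first principles. What becomes computer-free is the step from the known bound $1/4$ to a value below it. We need neither the search and certificate of [3], nor the results of [1], [5] or [7]. Unlike the earlier proofs, ours gives no explicit gap below $1/4$.

## 2. Means

A *mean* on a set is a linear functional $M$ on its bounded real functions such that $\inf\varphi\le M\varphi\le\sup\varphi$. A subscript names the variable being averaged. An iterate of means is a mean, and every mean satisfies $(M\varphi)^2\le M(\varphi^2)$.

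Abelian groups are amenable, so there is a mean $M$ on $[0,1)$ that is invariant under addition modulo 1. Fix it, and apply it to bounded functions on $\mathbb R$ by restricting them to $[0,1)$.

By invariance, $M$ gives each interval $[j/N,(j+1)/N)$ mass $1/N$. Hence it gives every subinterval of $[0,1)$ its length. For $t\in[0,1)$ outside an interval of length at most $|\varepsilon|$, the number $t+\varepsilon$ equals its residue modulo 1. Therefore
$$|M_t\varphi(t+\varepsilon)-M_t\varphi(t)|\le2|\varepsilon|\sup|\varphi|. \tag{1}$$

The *circle mean* $R_u\varphi(u)=M_t\varphi(e^{2\pi it})$ is a rotation-invariant mean on the unit circle.

A *parallelogram mean* is a mean on $\mathbb C$ of the form
$$L\psi=M_sM_t\,\psi(as+bt+w),$$
where $a,b,w\in\mathbb C$ and $a,b$ are linearly independent over $\mathbb R$. Write $z\in\mathbb C$ in the basis $a,b$ and apply (1) in each variable. This gives a constant $C_L$ with
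$$|L_x\psi(x+z)-L_x\psi(x)|\le C_L|z|\sup|\psi|. \tag{2}$$

Means do not commute in general, but they do on inner products. If $(F_x)$ and $(G_u)$ are bounded families in a real Hilbert space, then
$$L_xR_u\langle F_x,G_u\rangle=R_uL_x\langle F_x,G_u\rangle. \tag{3}$$
Indeed, the Riesz representation theorem gives vectors $F,G$ with $\langle F,v\rangle=L_x\langle F_x,v\rangle$ and $\langle v,G\rangle=R_u\langle v,G_u\rangle$ for all $v$. Both sides of (3) equal $\langle F,G\rangle$.

## 3. Radial positive definite functions

A function $h:\mathbb C\to\mathbb R$ is *radial* if $h(x)$ depends only on $|x|$. It is *positive definite* if every finite matrix $(h(x_j-x_k))_{j,k}$ is positive semidefinite. No measurability is assumed.

Let $h$ be positive definite with $h(0)=1$. For points $x_0=0,x_1,\dots,x_N$, this matrix is the Gram matrix of unit vectors $v_0,\dots,v_N$. Thus $|h|\le1$, and Cauchy–Schwarz applied to $v_0$ and $(v_1+\dots+v_N)/N$ gives
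$$\Big(\frac1N\sum_{j=1}^Nh(x_j)\Big)^2\le\frac1{N^2}\sum_{j,k=1}^Nh(x_j-x_k). \tag{4}$$

The next lemma was suggested by the rigidity theorem of [7]. Its proof consists of repeated use of (4).

**Lemma 3.** *Let $h_1,h_2,\dots$ be radial positive definite functions with $h_n(0)=1$. If $Lh_n\to0$ for every parallelogram mean $L$, then $h_n(1)\to0$.*

**Proof.** *Step 1. For every nonconstant real polynomial $p$,*
$$M_t\,h_n(p(t))\to0\qquad(n\to\infty). \tag{5}$$

We use induction on the degree.

Suppose $\deg p=1$. Choose pairwise nonparallel unit vectors $u_1,\dots,u_N$ and put $x_j=u_jp(t_j)$ in (4). Since $h_n$ is radial, $h_n(x_j)=h_n(p(t_j))$. Apply the mean $M_{t_1}\cdots M_{t_N}$. Each term with $j\ne k$ on the right becomes a parallelogram mean of $h_n$. For fixed $N$ we therefore get
$$\big(M_t\,h_n(p(t))\big)^2\le\frac1N+o(1).$$
As $N$ is arbitrary, (5) follows.

Suppose $\deg p\ge2$. We use Weyl–van der Corput differencing: put $x_j=p(t+j/N^2)$ in (4) and apply $M_t$. For $j\ne k$, the difference $x_j-x_k$ is a polynomial in $t$ of degree $\deg p-1$, so its term tends to 0 by induction. By (1), each $M_t\,h_n(x_j)$ is within $2/N$ of $M_t\,h_n(p(t))$. Hence
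$$\limsup_{n\to\infty}|M_t\,h_n(p(t))|\le\frac1{\sqrt N}+\frac2N,$$
and (5) follows again.

*Step 2.* Let $r,\theta\in\mathbb R$, and put $x_j=re^{2ij\theta}$ in (4). Since $|x_j-x_k|=|2r\sin((j-k)\theta)|$, we obtain
$$h_n(r)^2\le\frac1{N^2}\sum_{j,k=1}^Nh_n\big(2r\sin((j-k)\theta)\big). \tag{6}$$
Take $r=1$ and square both sides. Bound the square of the average by the average of the squares, and apply (6) to each square. This gives
$$h_n(1)^4\le\frac1{N^4}\sum_{j,k,l,m=1}^Nh_n\big(4\sin((j-k)\theta)\sin((l-m)\theta)\big). \tag{7}$$

For nonzero integers $a,b$, the function
$$2\sin(a\theta)\sin(b\theta)=\cos((a-b)\theta)-\cos((a+b)\theta)$$
is a polynomial in $\cos\theta$ of degree $|a|+|b|$. Indeed, it is a difference of Chebyshev polynomials of distinct degrees $|a-b|$ and $|a+b|$.

Substitute $\theta=\arccos t$ in (7), for $t\in[0,1)$, and apply $M_t$. By (5), every term with $j\ne k$ and $l\ne m$ tends to 0. There are at most $2N^3$ other terms, each at most 1. So $\limsup_n h_n(1)^4\le2/N$ for every $N$. ∎

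## 4. Random sets

A *random set* $B\subseteq\mathbb C$ is given by a probability measure on $\{0,1\}^{\mathbb C}$ with the product $\sigma$-algebra. By Kolmogorov's extension theorem, this is the same as a consistent family of laws for the sets $B\cap W$, with $W$ finite. By Tychonoff's theorem, these families form a compact space.

Call $B$ *stationary* if its law is invariant under translations. Call it *invariant* if its law is invariant under all isometries. For stationary $B$, define the density and the edge density by
$$\delta(B)=\mathbb P(0\in B),\qquad e(B)=R_u\,\mathbb P(0,u\in B).$$
If $B$ is invariant, then $e(B)=\mathbb P(x,y\in B)$ whenever $|x-y|=1$.

Every stationary $B$ has an invariant *symmetrization* $B^*$ with the same $\delta$ and $e$. To construct it, define $B'$ by
$$\mathbb P(B'\in E)=R_u\,\mathbb P(u^{-1}B\in E)$$
for events $E$ that depend on finitely many points. Then $B'$ is stationary and rotation-invariant, with $\mathbb P(0\in B')=\delta(B)$ and $\mathbb P(0,1\in B')=e(B)$. Let $B^*$ be $B'$ or its complex conjugate, each with probability $1/2$.

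The next lemma is the amenability argument of [6], in essentially the form used in [5].

**Lemma 4.** *Suppose $\alpha(P)\ge\beta|P|$ for every finite $P\subset\mathbb C$. Then there is an invariant random set $A$ with $\delta(A)\ge\beta$ and $e(A)=0$.*

**Proof.** Let $Z\subset\mathbb C$ be finite and let $\varepsilon>0$. The additive group generated by $Z$ is isomorphic to some $\mathbb Z^k$. A large box $P$ in it satisfies $|P\setminus(P-z)|\le\varepsilon|P|$ for all $z\in Z$.

Choose an independent set $I\subseteq P$ with $|I|\ge\beta|P|$. Let $B=I-p$, where $p$ is uniform in $P$. Then:

- $\mathbb P(0\in B)\ge\beta$;
- $\mathbb P(x,y\in B)=0$ whenever $|x-y|=1$;
- translating $B$ by an element of $Z$ changes the probability of any event by at most $\varepsilon$.

By compactness, these laws have a cluster point as $Z$ grows and $\varepsilon\to0$. It is stationary and has the first two properties. Let $A$ be its symmetrization. ∎

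The following lemma is the standard exact-penalty property of linear programs. It is where the finiteness of $V$ is used.

**Lemma 5.** *Let $V\subset\mathbb C$ be finite and nonempty, and let $\beta=1/\chi_{gf}(V)$. There is $\lambda>0$ such that every stationary random set $B$ satisfies*
$$\delta(B)\le\beta+\lambda\,e(B).$$

**Proof.** Consider the probability distributions $q$ of a random subset $Y\subseteq V$ such that $q(S\subseteq Y)=q(S'\subseteq Y)$ for all congruent $S,S'\subseteq V$. They form a polytope $Q$. Define two linear functions on $Q$:
$$a(q)=q(x\in Y),\qquad b(q)=q(Y\text{ is not independent}).$$
The first does not depend on the choice of $x\in V$.

If $b(q)=0$ and $a(q)>0$, then $q/a(q)$ is a geometric fractional colouring of weight $1/a(q)$. So $b(q)=0$ implies $a(q)\le\beta$. Since $Q$ has finitely many vertices, there is $\lambda_0>0$ such that
$$a(q)\le\beta+\lambda_0\,b(q)$$
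at every vertex. By convexity, this holds on all of $Q$.

The law $q$ of $B^*\cap V$ lies in $Q$. It has $a(q)=\delta(B)$, and $b(q)\le|V|^2e(B)$ by the union bound. Take $\lambda=|V|^2\lambda_0$. ∎

## 5. Proof of Theorem 2

Put $\beta=1/\chi_{gf}(V)>0$, and suppose that $\alpha(P)\ge\beta|P|$ for every finite $P$. Take $A$ from Lemma 4 and $\lambda$ from Lemma 5.

Let $X_x\in L^2(\mathbb P)$ be the indicator of the event $x\in A$, and put $c(x)=\mathbb P(0,x\in A)$. Then $c$ is radial, $c(1)=0$, and $\langle X_x,X_y\rangle=c(x-y)$. For $n\ge1$, let
$$d_n=c(0)-c(1/n)=\mathbb P(0\in A,\ 1/n\notin A).$$
If $0\in A$, then almost surely $1\notin A$, so the sequence $0,\frac1n,\frac2n,\dots,1$ leaves $A$ at some step. Hence $nd_n\ge\delta(A)>0$.

For $|z|=1/n$, define
$$k_z(x)=\frac{2c(x)-c(x+z)-c(x-z)}{2d_n},$$
and put
$$h_n(x)=R_u\,k_{u/n}(x).$$
We show that the functions $h_n$ satisfy the hypotheses of Lemma 3 but violate its conclusion.

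**(a) $h_n$ is radial and positive definite, and $h_n(0)=1$.**

We have $k_z(0)=1$ and
$$2d_n\,k_z(x-y)=\langle X_{x+z}-X_x,\ X_{y+z}-X_y\rangle.$$
So each $k_z$ is positive definite, and hence so is $h_n$. For $|v|=1$ we have $k_{vz}(vx)=k_z(x)$. The rotation invariance of $R$ now gives $h_n(vx)=h_n(x)$.

**(b) $Lh_n\to0$ for every parallelogram mean $L$.**

Write $k_z(x)=\psi_z(x+z)-\psi_z(x)$, where
$$\psi_z(x)=\frac{c(x-z)-c(x)}{2d_n}=\frac{\mathbb E[X_x(X_z-X_0)]}{2d_n}.$$
Since $\mathbb E|X_z-X_0|=2d_n$, we have $|\psi_z|\le1$. By (2), it follows that $|Lk_z|\le C_L/n$ whenever $|z|=1/n$.

As $c(x\pm u/n)=\langle X_x,X_{\mp u/n}\rangle$, identity (3) allows us to exchange $L$ and $R$. Therefore
$$|Lh_n|=|R_u\,Lk_{u/n}|\le C_L/n.$$

**(c) $h_n(1)\le-1/(2\lambda)$ for every $n$.**

Consider the stationary random set $B=A\cup(A+1/n)$. Its density is
$$\delta(B)=2c(0)-c(1/n)=\delta(A)+d_n\ge\beta+d_n.$$
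For $|u|=1$ we have $c(u)=0$ and $|u\pm1/n|=|1\pm u/n|$. The union bound gives
$$\mathbb P(0,u\in B)\le2c(u)+c(u+1/n)+c(u-1/n)=-2d_n\,k_{u/n}(1).$$
Thus $e(B)\le-2d_nh_n(1)$. By Lemma 5,
$$\beta+d_n\le\delta(B)\le\beta-2\lambda d_nh_n(1).$$
Since $d_n>0$, this proves (c).

By (a), (b) and Lemma 3, we have $h_n(1)\to0$, which contradicts (c). This proves Theorem 2. ∎

Taking $V=G_{27}$ and using Theorem A proves Theorem 1. ∎

**Remark.** Let $\chi_f$ denote the fractional chromatic number. Every finite nonempty $P$ satisfies $|P|/\alpha(P)\le\chi_f(P)\le\chi_{gf}(P)$. Theorem 2 therefore also shows that none of these three quantities attains its supremum over finite planar sets.
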